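\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}

\title{\boldmath A maximum principle for $T\overline T$-deformed modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardy proved that the $T\overline T$ deformation of a holomorphic modular form
obeys the same inversion law as the form itself. We give an elementary proof
which needs no integral transform, kernel or contour integration. In suitable
variables inversion is the exchange $x\leftrightarrow y$, and every term of the
deformed series solves the symmetric equation $u_{xy}=(xy+k-1)u$. The sum is
symmetric at infinity, where the deformation disappears, and a maximum principle
makes it symmetric everywhere. The argument is the same for all real weights and
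for all orders of zero or pole at the cusp.
\end{abstract}

\section{Introduction and statement of results}\label{s1}

\subsubsection*{Modular forms and their deformation.}
The inversion law of a modular form is a property of its whole $q$-series, and
is destroyed by almost any change in the exponents. The square-root deformation
of the spectrum found in $T\overline T$-deformed conformal field theory
\cite{SZ,CNST} is an exception. Let $k$ and $\Delta$ be real, and let
\begin{equation}\label{seed}
F(\delta)=\sum_{n=0}^\infty a_n\e^{-2\pi(\Delta+n)\delta}\,,\qquad
a_n\in\mathbb C\,,\quad a_0\ne0\,,
\end{equation}
converge in $\HH=\{\re\delta>0\}$. For $\alpha>0$ put
\begin{equation}\label{def}
F^\alpha(\delta)=\sum_{n=0}^\infty a_n\frac{(1+r_n)^{1-k}}{r_n}\,
\e^{-(r_n-1)/2\alpha}\,,\qquad r_n=\sqrt{1+8\pi(\Delta+n)\alpha\delta}\,.
\end{equation}
All roots and powers are principal.\footnote{If $\Delta<0$ the terms have cuts
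in the real ray $\delta\ge(8\pi|\Delta|\alpha)^{-1}$, where we leave
\eqref{def} undefined. Nothing is lost: at the end point the first term is
infinite, and beyond it $F^\alpha(1/\delta)$ diverges, by Sec.~\ref{s4}.}
Our purpose is to give a simple proof of the main theorem (Thm.~1) of Cardy
\cite{Cardy}.

\medskip
\noindent{\bf Theorem 1 (Cardy).} \emph{If $F(1/\delta)=\delta^kF(\delta)$, then
\begin{equation}\label{law}
F^\alpha(1/\delta)=\delta^kF^\alpha(\delta)
\end{equation}
at every $\delta\in\HH$ for which both sides converge. When $\Delta\ge0$ they
converge throughout $\HH$. When $\Delta<0$, put $h=8\pi|\Delta|\alpha$. Then both
sides converge if the smaller of the two numbers $\re\delta^{\pm1/2}$ is greater
than $\sqrt h$, and at least one diverges if it is less than $\sqrt h$. For real
$\delta$ the range is exactly $h<\delta<1/h$.}
\medskip

In \cite{Cardy} the range for $\Delta<0$ is written as $h<\re\delta<1/h$. This
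agrees with the above on the real axis. Off the axis it has to be adjusted as
stated, because $F^\alpha(1/\delta)$ diverges for large
$|\operatorname{Im}\delta|$.

\subsubsection*{Origins of the argument.}
The proof in \cite{Cardy} introduces a double integral with a cutoff and
evaluates it in two ways. Residues give the series \eqref{def}. Completing a
square and shifting a contour give a transform of $F$ whose kernel, itself an
integral, is invariant under inversion. This is carried out for $\Delta>0$, and
a further change of contour for $\Delta<0$ is indicated in a remark.

Here $F^\alpha$ is never expressed as a transform of $F$. We differentiate one
term of \eqref{def}, compare it with the corresponding term of \eqref{seed}, and
examine the point where a certain ratio is largest. The only integration is an
application of the fundamental theorem of calculus, and the sign of $\Delta$
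plays no part.

The differential equation we use is Cardy's flow equation \cite{JC1,Cardy} in
other variables, and the idea that its symmetry explains modularity is not new.
For torus partition functions, Datta and Jiang \cite{DJ} used it to prove
modularity at each order in the coupling, and Aharony \emph{et al.}
\cite{ADGJK} argued for non-perturbative uniqueness by examining the two branches
of the spectrum. For the present problem the idea is raised in Sec.~2.2 of
\cite{Cardy} and set aside, because the operator is not elliptic and so
uniqueness is in doubt. What we add is that positivity can take the place of
ellipticity: the terms of the series are themselves positive solutions, and serve
as comparison functions.

\subsubsection*{Other related work.}
Couwenberg \cite{Cou} proved the inversion law for the ordinary theta function
from the heat equation and a uniqueness property. Rescaling the torus flow
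equation into a wave equation is familiar from three-dimensional gravity
\cite{CS,Godet}. Maximum principles and comparison arguments for hyperbolic
equations are classical \cite{ANP,Walter}; the version we need is proved below.
The kernel method for the torus goes back to Dubovsky, Gorbenko and
Hern\'andez-Chifflet \cite{DGH}, and has recently been combined with harmonic
analysis by Gu, Hou and Jiang \cite{GHJ}. We do not treat real analytic forms.

\subsubsection*{Outline.}
Sec.~\ref{s2} explains the choice of variables, and nothing later depends on it.
Sec.~\ref{s3} proves the identity \eqref{law}. Sec.~\ref{s4} locates the domain
of convergence by a standard estimate, and Sec.~\ref{s5} gives two examples.

\section{Physics motivation}\label{s2}

In \cite{Cardy}, $Z=R_1^{-k}F^\alpha(R_2/R_1)$ is viewed as the partition
function of an $R_1\times R_2$ rectangle at coupling $\lambda=\alpha R_1R_2$, and
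formally $\partial_\lambda Z=-\partial_{R_1}\partial_{R_2}Z$. Since $\lambda$ is
the only scale in the theory, we can eliminate it by measuring the sides in units
of $\sqrt{2\lambda}$. On writing
\[
(R_1,R_2)=\sqrt{2\lambda}\,(x,y)\,,\qquad Z=(2\lambda)^{-k/2}\e^{xy}G(x,y)\,,
\]
the flow equation becomes $G_{xy}=(xy+k-1)G$. The undeformed theory now describes
very large rectangles. We should therefore integrate inwards from infinity, and
there the coefficient $xy+k-1$ is positive whatever the weight.

\section{Proof of Theorem 1}\label{s3}

Put $x=(2\alpha\delta)^{-1/2}$ and $y=(\delta/2\alpha)^{1/2}$, so that
$\delta=y/x$ and $1/2\alpha=xy$. Inverting $\delta$ at fixed $\alpha$ exchanges
$x$ and $y$; we write $\widetilde u(x,y)=u(y,x)$. For $n\ge-1$ let
$\mu_n=4\pi(\Delta+n)$ and $\rho_n=\sqrt{x^2+\mu_n}=xr_n$, and define
\[
g_n=\frac{(x+\rho_n)^{1-k}}{\rho_n}\,\e^{-y\rho_n}\,,\qquad
f_n=2^{1-k}x^{-k}\e^{-xy-\mu_ny/2x}\,.
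\]
Then
\[
G:=\sum_{n\ge0}a_ng_n=x^{-k}\e^{-xy}F^\alpha(\delta)\,,\qquad
G_0:=\sum_{n\ge0}a_nf_n=2^{1-k}x^{-k}\e^{-xy}F(\delta)\,.
\]
Thus we are given $G_0=\widetilde G_0$, and have to show $G=\widetilde G$.

For large $n$ put $\nu_n=\sqrt{\mu_n}$. As $n\to\infty$ we have
$g_n\sim\nu_n^{-k}\e^{-y\nu_n}$, uniformly for bounded $x,y\in\HH$. So the series
$G$ converges absolutely and locally uniformly for $\re y>\sigma$, and diverges
for $0<\re y<\sigma$, where
\begin{equation}\label{sigma}
\sigma=\max\Big(0,\ \limsup_{n\to\infty}\nu_n^{-1}\log|a_n|\Big)\,.
\end{equation}
We may assume $\sigma<\infty$, since otherwise \eqref{law} asserts nothing.

We first work on a real quadrant $Q=[c,\infty)^2$. Take $c$ so large that on $Q$
we have $xy+k-1>0$ and $\frac12\le r_n^2\le1+|\mu_n|$ for all $n\ge-1$, and the
series of positive terms
\[
B=g_{-1}+\sum_{n\ge0}\e^{\sqrt n}\,|a_n|\,g_n
\]
converges locally uniformly. The last condition can be met because
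$\sqrt n=O(\nu_n)$.

\subsubsection*{The equation.}
We have $\partial_yg_n=-(x+\rho_n)^{1-k}\e^{-y\rho_n}$. Since
$\partial_x\rho_n=x/\rho_n$ and $\partial_x\log(x+\rho_n)=1/\rho_n$, it follows
that
\[
\partial_x\partial_y\,g_n=(xy+k-1)\,g_n\,.
\]
Now $\partial_yg_n\to0$ as $x\to\infty$, and $g_n\to0$ as $y\to\infty$.
Integrating twice, we see that $u=g_n$ satisfies
\begin{equation}\label{int}
u(x,y)=\int_y^\infty\!\!\int_x^\infty(st+k-1)\,u(s,t)\,ds\,dt
\qquad\mbox{on }Q\,.
\end{equation}
So does $B$, by monotone convergence, and then so does $G$, whose partial sums are
dominated by $B$. As \eqref{int} is symmetric, $\widetilde B$ and $\widetilde G$
satisfy it too.

\subsubsection*{Behaviour at infinity.}
We claim that
\begin{equation}\label{inf}
(G-G_0)/B\to0\qquad\mbox{as }x+y\to\infty\mbox{ in }Q\,.
\end{equation}
From the definitions and the identity $x+\mu_n/2x-\rho_n=(\rho_n-x)^2/2x$,
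\[
\frac{|G-G_0|}{B}\le\sum_{n\ge0}\frac{|a_n|g_n}{B}\cdot
\Big|1-\frac{f_n}{g_n}\Big|\,,\qquad
\frac{f_n}{g_n}=r_n\Big(\frac{1+r_n}2\Big)^{k-1}\e^{-\delta(\rho_n-x)^2/2}\,.
\]
Throughout $Q$, the first factor in the $n$th term is at most $\e^{-\sqrt n}$ and
the second is at most a fixed polynomial in $n$. It is therefore enough to show
that each term tends to zero. By passing to subsequences we may suppose that
$\delta=y/x$ either stays bounded or tends to infinity. If it stays bounded, then
$x\to\infty$, so $r_n\to1$ and $\rho_n-x\to0$, and the second factor tends to
zero. If $\delta\to\infty$, the first factor does, because
\[
\frac{g_n}B\le\frac{g_n}{g_{-1}}\le
C_n\exp\Big(-\frac{\mu_n-\mu_{-1}}{r_n+r_{-1}}\,\delta\Big)
\]
for a constant $C_n$, and $r_n+r_{-1}$ is bounded on $Q$. This proves
\eqref{inf}.

\subsubsection*{The maximum principle.}
Both $D=G-\widetilde G$ and $W=B+\widetilde B>0$ are continuous solutions of
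\eqref{int}. Since $G_0=\widetilde G_0$, \eqref{inf} shows that $|D|/W\to0$ at
infinity in $Q$. Unless $D$ vanishes on $Q$, this ratio therefore attains a
maximum $M>0$ at some point $(x,y)$, and is strictly less than $M$ far out. But
then
\[
|D(x,y)|\le\int_y^\infty\!\!\int_x^\infty(st+k-1)\,|D|\,ds\,dt
<M\int_y^\infty\!\!\int_x^\infty(st+k-1)\,W\,ds\,dt=MW(x,y)\,,
\]
a contradiction. Hence $G=\widetilde G$ on $Q$.

\subsubsection*{Continuation.}
Let $b=\sqrt{\max(0,-\mu_0)}$, so that the cuts of the terms of $G$ lie in
$0<x\le b$. The set $U=\{\re z>\sigma\}\setminus(0,b]$ is open and connected, and
$D$ is holomorphic on $U\times U$. The identity theorem, applied to each variable
in turn, gives $G=\widetilde G$ there.

The only points left are those where both series converge although $\re x$ or
$\re y$ equals $\sigma$. For these we use Abel's argument. The point
$(x+\epsilon,y+\epsilon)$ lies in $U\times U$ for $\epsilon>0$, and for large $n$
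\[
g_n(x+\epsilon,y+\epsilon)/g_n(x,y)=\e^{-\epsilon\nu_n}\,\phi(1/\nu_n,\epsilon)\,,
\]
where $\phi$ is analytic near $\{0\}\times[0,1]$, as one sees by writing
$\rho_n=\nu_n\sqrt{1+x^2/\nu_n^2}$. Since $\nu_n$ increases, both factors are
bounded and of bounded variation in $n$, uniformly for $0\le\epsilon\le1$. By
partial summation the series $G(x+\epsilon,y+\epsilon)$ converges uniformly in
$\epsilon$. The same holds for $\widetilde G$, and we let $\epsilon\to0$. This
proves \eqref{law} wherever both sides converge. $\square$

\subsubsection*{Remarks.}
\begin{itemize}
\item Modularity entered once, as the equality $G_0=\widetilde G_0$ for real
$x,y$. Equal spacing of the exponents was not used. The proof applies to any
strictly increasing sequence $(\mu_n)_{n\ge-1}$ for which $\mu_n/n$ has a finite
positive limit.
\item Suppose that finitely many series \eqref{seed}, each with its own $\Delta$,
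satisfy $F_I(1/\delta)=\delta^k\sum_JS_{IJ}F_J(\delta)$. Taking
$D=\widetilde G_I-\sum_JS_{IJ}G_J$ and $W=\sum_J(B_J+\widetilde B_J)$ shows that
their deformations obey the same law, wherever they all converge at $\delta$ and
at $1/\delta$.
\end{itemize}

\section{Domain of convergence}\label{s4}

The statements about convergence in Thm.~1 follow once we know that $\sigma=b$.
Indeed $b=0$ if $\Delta\ge0$. If $\Delta<0$ then $2\alpha b^2=h$, so comparing
$\re x$ and $\re y$ with $b$ is the same as comparing $\re\delta^{\mp1/2}$ with
$\sqrt h$. At the real end points $\delta=h^{\pm1}$, one of the two series has an
infinite first term.

For $\sigma\le b$ we use Hecke's classical method of bounding coefficients
(cf.\ \cite[Ch.~VII]{Serre}). The function $(\re\delta)^{k/2}|F(\delta)|$ is
unchanged by $\delta\to1/\delta$ and $\delta\to\delta+\mathrm i$, which generate
the modular group. A point with $\re\delta=t\le1$ has an image in the standard
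fundamental domain, with real part between $\sqrt3/2$ and $1/t$. At this image
$F=O(\e^{b^2/2t})$, by \eqref{seed}. Hence $F(\delta)=O(t^{-|k|}\e^{b^2/2t})$
uniformly on the line $\re\delta=t$, and the formula for Fourier coefficients
gives
\[
|a_n|\le C\,t^{-|k|}\,\e^{\mu_nt/2+b^2/2t}\qquad(0<t\le1)\,.
\]
For any $\beta>b$, the choice $t=\beta/\nu_n$ yields $\sigma\le\beta$.

Conversely, suppose that $\sigma<\beta<b$. Then $\sum|a_n|\e^{-\beta\nu_n}$
converges, and the inequality $-\mu_nt/2\le\beta^2/2t-\beta\nu_n$ gives
$F(t)=O(\e^{\beta^2/2t})$ as $t\to0+$. This contradicts
$F(t)=t^{-k}F(1/t)\sim a_0t^{-k}\e^{b^2/2t}$. So $\sigma=b$. $\square$

\section{Some examples}\label{s5}

\subsection{The theta function}
By the first remark in Sec.~\ref{s3}, with $\mu_n=2\pi n$, we may take
$F(\delta)=\sum_{m\in\mathbb Z}\e^{-\pi m^2\delta}$, which has $k=\frac12$ and
$\sigma=b=0$. The deformed theta identity of \cite{Cardy} then says that
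\[
\sum_{m\in\mathbb Z}
\frac{\big(x+\sqrt{x^2+2\pi m^2}\,\big)^{1/2}}{\sqrt{x^2+2\pi m^2}}\,
\e^{-y\sqrt{x^2+2\pi m^2}}
\]
is symmetric in $x,y\in\HH$. At $(x,y)=(1,2)$ and $(2,1)$ the terms with $m=0$
are $0.19139\ldots$ and $0.13533\ldots$, while both sums are $0.19788\ldots$.

\subsection{Partitions}
The reciprocal of Dedekind's function has $k=-\frac12$ and $\Delta=-\frac1{24}$,
and its coefficients are the partition numbers $p(n)$. Therefore
\[
\sum_{n=0}^\infty p(n)\,
\frac{\big(x+\sqrt{x^2+4\pi n-\pi/6}\,\big)^{3/2}}{\sqrt{x^2+4\pi n-\pi/6}}\,
\e^{-y\sqrt{x^2+4\pi n-\pi/6}}
\]
is symmetric for $\re x,\re y>\sqrt{\pi/6}$. The same number $\sqrt{\pi/6}$
appears in $x$ as the branch point of the first term, and in $y$ as the abscissa
of convergence.

\end{document}
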